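# Exact doping enhancement of the nonlinear optical response in correlated soliton lattice systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

The third harmonic generation (THG) of doped conjugated polymers is studied for the infinite chain in the continuum model, with forward Coulomb scattering included to all orders. For a screened potential with Luttinger parameter $K$, doping well above a crossover concentration $c_*$ multiplies the off-resonant THG by $[2-(c_*/c)^{1-K}]^{6/(1-K)}$. This factor saturates at $64^{1/(1-K)}$. For a strong potential of any range, the factor is 36 at low doping and 64 at high doping, and umklapp scattering raises both values. We also prove a correlation inequality valid for every positive definite potential, including the Ohno potential. It bounds the THG of neutral and heavily doped chains from below by $e^4/(96\pi^4\varepsilon^3)$, where $\varepsilon$ is the elastic energy per length.

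*Keywords:* Many-body and quasiparticle theories, Nonlinear optical properties, Soliton lattice, Conjugated polymers

## 1. Introduction

Doping strongly increases the optical nonlinearity of conjugated polymers. Harigaya [1,2] studied the Su-Schrieffer-Heeger (SSH) model [3] with the Ohno potential, using Hartree-Fock states and single excitations for up to 120 sites. He found an enhancement of the off-resonant THG by about $10^2$ at 10% doping, for different Coulomb strengths. Other numerical work on doped chains includes [4,5]. Analytic results are known for independent electrons: the THG of the neutral chain varies as the inverse sixth power of the gap [6], and the soliton lattice is exactly solvable [7]. To our knowledge, the enhancement factor of an interacting infinite chain has not been determined.

In this paper we obtain that factor in closed form at high concentration, and we prove a lower bound on the THG that is independent of the Coulomb strength. Neither result uses a mean field for the electrons or a truncation of the excited states. We use the known scaling of the Peierls energy with interactions [8,9] and the halving of the effective coupling away from commensurability, familiar from spin-Peierls systems [10]. The proof of the bound uses the duplicate variables of Ginibre [11], applied to sine-Gordon fields in [12]. Positivity of a fourth cumulant was shown in a related way for Gaussians on lattices [13]. Our inequality adds a quantitative lower bound that survives in the infinite system.

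We use the continuum SSH model [14] in its standard boson form [15], with $\hbar=1$:

$$
\begin{aligned}
S=\int d\tau\,dx\,\Big\{&\frac1{8\pi}\sum_{\sigma=\uparrow,\downarrow}\Big[\frac{(\partial_\tau\phi_\sigma)^2}{v}+v(\partial_x\phi_\sigma)^2\Big]
+\frac1{2\pi^2}\int dx'\,W(x-x')\,\partial_x\theta\,\partial_{x'}\theta\\
&-\frac{\Delta(x)}{\pi\alpha}\sum_\sigma\cos(\phi_\sigma+Qx)+\frac{\Delta(x)^2}{2\lambda}-\frac{eF}{\pi}\theta\Big\}.
\end{aligned}\tag{1}
$$

Here $\theta=(\phi_\uparrow+\phi_\downarrow)/2$, $v=2ta$ and $Q=\pi c/a$, where $t$ is the transfer integral, $a$ the bond length and $c$ the soliton concentration. The length $\alpha$ is a cutoff, $\lambda$ is the electron-lattice coupling, and $F$ is the electric field. The polarization per chain is $e\langle\theta\rangle/\pi=\chi^{(1)}F+\chi^{(3)}F^3+\cdots$, and $\chi^{(3)}$ is the THG at zero frequency. The enhancement factor is

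$$R=\chi^{(3)}(c)/\chi^{(3)}(c=0).$$

The Fourier transform $\hat W(q)$ of the potential is nonnegative. For a screened potential it is a constant, and $K=(1+2\hat W/\pi v)^{-1/2}\le1$. For the Ohno potential with parameters $U$ and $V$, it is $2aV\mathrm K_0(|q|aV/U)>0$, where $\mathrm K_0$ is the modified Bessel function. This forward scattering contains the electron-hole attraction that forms excitons. Backward scattering is marginally irrelevant [15] and is omitted. Umklapp scattering is added below for strong potentials.

As in [1,2], the bond alternation $\Delta(x)$ is relaxed at $F=0$ and then held fixed. We make the usual assumptions about the Peierls state. The alternation is a constant $\Delta_0$ at $c=0$, and satisfies $\Delta(x+a/c)=-\Delta(x)$ at $c>0$. The electrons have a gap, so the susceptibilities per length have finite limits for long chains.

## 2. THG of correlated soliton lattices

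### Optical spectra at high concentration

First, we relate the doped chain to the neutral one. Take a screened potential with $0<K<1$. The operator $b=(\pi\alpha)^{-1}\sum_\sigma\cos\phi_\sigma$ has the scaling dimension $d=(1+K)/2$. At $\Delta=0$, its correlation function is [15]

$$
\langle b(x,\tau)b(0,0)\rangle=\frac{\alpha^{K-1}}{\pi^2\,(x^2+v^2\tau^2)^{1/2}\,(x^2+v^2\tau^2/K^2)^{K/2}} .
$$

Integration over $\tau$ and Fourier transformation in $x$ give the static susceptibility

$$
\Pi(q)=\frac{C_K}{v}(\alpha q)^{K-1},\qquad
C_K=\frac{2\Gamma(1-K)\sin(\pi K/2)}{\pi^2}\int_{-\infty}^{\infty}\frac{ds}{(1+s^2)^{1/2}(1+s^2/K^2)^{K/2}} .\tag{2}
$$

We define $c_*$ as the concentration at which $\lambda\Pi(2Q)=1$. Thus

$$
c_*=\frac{a}{2\pi\alpha}\Big(\frac{\lambda C_K}{v}\Big)^{1/(1-K)},\qquad \lambda\Pi(2Q)=(c_*/c)^{1-K}.\tag{3}
$$

Let $G(z)$ be the energy per length that the electrons gain from a uniform coupling $-zb$. Since $d<1$, this perturbation is ultraviolet finite. A finite cutoff adds a local term proportional to $\Delta(x)^2$, which only redefines $\lambda$. The Gaussian part of (1) is scale invariant, so the only energy scale is

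$$M=(v/\alpha)(\alpha z/v)^{1/(2-d)}.$$

The energy density and $F$ both have dimension two. Therefore $G\propto M^2$, and

$$
\frac{G'(z)}{z}\propto M^{K-1},\qquad
\chi^{(n)}(\omega_1,\dots,\omega_n)=\frac{e^{n+1}v^n}{M^{2n}}\,\Phi_n\Big(\frac{\omega_1}{M},\dots,\frac{\omega_n}{M}\Big).\tag{4}
$$

The functions $\Phi_n$ contain all exciton effects, and their only parameter is $K$. The bound (8) below shows that $\Phi_3(0,0,0)>0$.

For the doped chain, write $\Delta(x)=2z\cos Qx+(\text{higher odd harmonics})$. The first harmonic gives the coupling

$$
-zb-\frac{z}{\pi\alpha}\sum_\sigma\cos(\phi_\sigma+2Qx).
$$

The first term is the coupling of a neutral chain with alternation $z$. The second oscillates rapidly when $\delta=M/vQ\ll1$, and it lowers the energy per length by $z^2\Pi(2Q)/2$. The elastic energy is $z^2/\lambda$, compared with $z^2/2\lambda$ for a uniform alternation. Both chains are therefore described by the coupling $-zb$, with $z$ minimizing

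$$
E(z)=\frac{\rho z^2}{2\lambda}-G(z),\qquad
\rho=\begin{cases}1&\text{(neutral)},\\ 2-\lambda\Pi(2Q)&\text{(doped)}.\end{cases}\tag{5}
$$

The operator product expansion controls the terms left out of (5). In units $v=\alpha=1$, a product of $k$ couplings of order $z$ generates an operator of dimension $D$ with a coefficient of order $z^kQ^{k(d-2)+2-D}$. At the scale $M$, its size relative to $zb$ is $\delta^{k(2-d)+D-2}$, up to logarithms. The nonoscillating terms are as follows.

- For $k=2$, the identity gives the term $\Pi(2Q)$ that we kept. The operators with $D=1$ are total derivatives and drop out at fixed electron numbers. Those with $D=2$ give $\delta^{3-K}$.
- For $k=3$, every operator has $D\ge d$, which again gives at most $\delta^{3-K}$. For $k\ge4$, the size is at most $\delta^{4-2K}$.
- The third harmonic, of amplitude $z_3$, combines with the first to give $e^{\pm2i\theta}$, with $D=2K$. This term has relative size $(z_3/z)\delta^{1+K}$, against an elastic cost of relative size $(z_3/z)^2$. Hence $z_3/z=O(\delta^{1+K})$, and the net effect is $O(\delta^{2+2K})$. Higher harmonics contribute no more than the terms already listed.

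All these net corrections have exponents larger than two. Moreover $\delta=O(c_*/c)$, because the neutral scale $M_0$ equals $vc_*/a$ times a function of $K$, and $M\le M_0$.

The minimum of (5) satisfies $G'(z)/z=\rho/\lambda$. By (4), $(M_0/M)^{1-K}=\rho$. The unknown functions $\Phi_n$ cancel between the two chains, leaving

$$
\chi^{(n)}_{\rm doped}(\omega_1,\dots,\omega_n)=\ell^{2n}\,\chi^{(n)}_{\rm neutral}(\ell\omega_1,\dots,\ell\omega_n),\qquad \ell=\rho^{1/(1-K)},\tag{6}
$$

for frequencies well below $vQ$. In this range, each optical spectrum of the heavily doped chain is a rescaled copy of the neutral one, and every exciton energy is divided by $\ell$.

### Enhancement factor

Next, we set $n=3$ and take zero frequency. For fixed $0<K<1$ and $c\gg c_*$, Eqs. (3), (5) and (6) give

$$
\boxed{\,R=\Big[2-\Big(\frac{c_*}{c}\Big)^{1-K}\Big]^{6/(1-K)}\Big[1+O\big((c_*/c)^2\big)\Big].\,}\tag{7}
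$$

The leading expression increases with $c$ and saturates at

$$R_\infty=64^{1/(1-K)}.$$

This exceeds 64 for every Coulomb strength, and exceeds $10^2$ for $K\ge0.1$.

As a check, let $K\to1$. Then (7) becomes $(c/c_*)^6$. For free electrons with an energy cutoff $\Lambda$, we have $G'/z=(2/\pi v)\ln(\Lambda/z)$ and $\Pi(q)=(2/\pi v)\ln(\Lambda/vq)$, so $c_*=a\Delta_0/2\pi v$. The gap at the Fermi level is then $2\Delta_0c_*/c=a\Delta_0^2/\pi vc$. This is the high concentration limit of the exact solution [7].

Table 1 evaluates the leading expression at $c/c_*=4.4$. For free electrons with $v/\Delta_0=7a$, this ratio corresponds to 10% doping.

**Table 1.** The enhancement factor (7), without the correction term.

| $K$ | $1$ | $2/3$ | $1/2$ | $1/3$ |
|---|---|---|---|---|
| $R$ at $c/c_*=4.4$ | $7.3\times10^3$ | $3.7\times10^2$ | $1.6\times10^2$ | $80$ |
| $R_\infty$ | $\infty$ | $262144$ | $4096$ | $512$ |

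The Ohno parameters $(U,V)=(2t,t)$ and $(4t,2t)$ of [2] give $K\approx0.66$ and $0.53$ if $\hat W$ is taken at $q=Q$ for 10% doping. The table then reproduces the order $10^2$ found there. This comparison is only indicative, since that potential is unscreened and $c_*$ depends on the interaction. For these values of $K$, the factor $10^2$ is far below saturation, so chains with smaller $c_*$ can gain much more at the same doping.

### Lower bound for a general potential

We now allow any $\hat W\ge0$, with $W$ either bounded or of contact form.

**Theorem.** *Let $z>0$ minimize (5), and let $\varepsilon$ be the elastic energy per length. If $\chi^{(1)}$ stays bounded as the chain length tends to infinity, then in this limit*

$$
\chi^{(3)}\ \ge\ \frac{e^4}{6\pi^4\,(zG')^2\,(zG'+z^2G'')}\ \ge\ \frac{e^4}{96\pi^4\varepsilon^3}.\tag{8}
$$

The theorem concerns the uniform coupling $-zb$. It applies to the neutral model (1) as it stands, and to the doped model in the high concentration form (5). We derive it from a finite-dimensional inequality.

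**Lemma.** *Let $\phi\in\mathbb R^m$ have the weight $\exp(-\frac12\phi\cdot A\phi+B)$, where $A$ is positive definite, $B=\sum_jJ_j\cos\phi_j$ and $J_j\ge0$. Let $X$ be a linear function of $\phi$, and put $\kappa=\langle X^4\rangle-3\langle X^2\rangle^2$. Let $f$ be a vector with $|f_j|\le1$ such that $Y=X(f)-[\langle X^2\rangle\,f\cdot Af]^{1/2}\ge0$. Then*

$$
\kappa\,\langle B\rangle^2\,\big(\langle B\rangle+\operatorname{Var}B\big)\ge Y^4.\tag{9}
$$

*Proof.* Take two independent copies, $\phi=\xi+\eta$ and $\phi'=\xi-\eta$. Their joint weight is

$$
e^{-\xi\cdot A\xi-\eta\cdot A\eta}\prod_j\sum_{n_j\ge0}\frac{(2J_j)^{n_j}}{n_j!}\cos^{n_j}\xi_j\,\cos^{n_j}\eta_j .
$$

For $n=(n_j)$, define

$$I_n[g]=\int d\xi\;g(\xi)\,e^{-\xi\cdot A\xi}\prod_j\cos^{n_j}\xi_j .$$

A product of cosines is a positive combination of plane waves, and a Gaussian has a positive Fourier transform. Hence $I_n[1]>0$. Let $\mathsf E$ denote the average over $n$ with probability proportional to $I_n[1]^2\prod_j(2J_j)^{n_j}/n_j!$. Its normalization is a constant times $Z^2$, where $Z$ is the partition function of one copy.

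Put $\bar g=I_n[g]/I_n[1]$, which does not depend on the $J_j$. The average over both copies is then

$$
\langle g(\xi)h(\eta)\rangle=\mathsf E[\bar g\,\bar h].\tag{10}
$$

All sums converge absolutely for polynomially bounded $g$ and $h$.

*Step 1.* Choose $g=X^2$, and write $X'=X(\phi')$. We have $X(\xi)=(X+X')/2$, $X(\eta)=(X-X')/2$ and $\langle X\rangle=0$. Equation (10) gives

$$\mathsf E[\bar g]=\tfrac12\langle X^2\rangle,\qquad \mathsf E[\bar g^2]=\tfrac1{16}\langle(X^2-X'^2)^2\rangle .$$

The variance of $\bar g$ is therefore $\kappa/8$.

Now replace each $J_j$ by $e^sJ_j$. This multiplies the weight of $n$ by $e^{s|n|}$, with $|n|=\sum_jn_j$. Set $T=-\operatorname{Cov}(X^2,B)$. Differentiation at $s=0$ yields

$$
\operatorname{Cov}(\bar g,|n|)=\partial_s\mathsf E[\bar g]=-\frac T2,\qquad
\operatorname{Var}|n|=\partial_s^2\ln Z^2=2\big(\langle B\rangle+\operatorname{Var}B\big).
$$

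By the Cauchy-Schwarz inequality,

$$
T^2\le\kappa\,\big(\langle B\rangle+\operatorname{Var}B\big).\tag{11}
$$

*Step 2.* Write $T=-\frac12\langle(X^2-X'^2)(B-B')\rangle$, and use $B-B'=-2\sum_jJ_j\sin\xi_j\sin\eta_j$. Let $g_j=X(\xi)\sin\xi_j$ and $h_j=\cos\xi_j$. Equation (10) gives

$$
T=4\sum_jJ_j\,\mathsf E[\bar g_j^2],\qquad
\langle B\rangle=\sum_jJ_j\,\mathsf E[\bar h_j^2],\qquad
\langle X\sin\phi_j\rangle=2\,\mathsf E[\bar g_j\bar h_j].
$$

Since $|f_j|\le1$, the Cauchy-Schwarz inequality gives

$$
\sum_jJ_jf_j\langle X\sin\phi_j\rangle\le\big(T\langle B\rangle\big)^{1/2}.\tag{12}
$$

*Step 3.* Integration by parts in the direction $f$ gives

$$X(f)=\langle X\,f\cdot A\phi\rangle+\sum_jJ_jf_j\langle X\sin\phi_j\rangle .$$

A shift of the integration variable gives $\langle e^{sf\cdot A\phi}\rangle=e^{s^2f\cdot Af/2}Z_s/Z$, where $Z_s$ is the partition function with $B(\phi+sf)$ in place of $B(\phi)$. Since $e^B$ is a positive combination of plane waves, $Z_s\le Z$. The order $s^2$ then yields $\langle(f\cdot A\phi)^2\rangle\le f\cdot Af$.

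It follows that $|\langle X\,f\cdot A\phi\rangle|\le[\langle X^2\rangle f\cdot Af]^{1/2}$, so the left side of (12) is at least $Y$. Hence $Y^4\le T^2\langle B\rangle^2$, and (11) gives (9). ∎

*Proof of the theorem.* Put the fields on a space-time grid of length $L$ and inverse temperature $\beta$, with $\phi_\sigma=0$ at the chain ends. The matrix $A$ is positive definite because $\hat W\ge0$. Take $X=\int\theta\,dx\,d\tau$ and $\Omega=\beta L$. Then

$$
\chi^{(1)}=\frac{e^2\langle X^2\rangle}{\pi^2\Omega},\quad
\chi^{(3)}=\frac{e^4\kappa}{6\pi^4\Omega},\quad
\langle B\rangle=\Omega zG',\quad
\operatorname{Var}B=\Omega z^2G''.
$$

Choose $f$ independent of time and spin, and equal to one except on ramps of fixed length at the ends. Then $X(f)=\Omega[1-O(1/L)]$ and $f\cdot Af=O(\beta)$. Thus $Y=\Omega[1-O(L^{-1/2})]$, and (9) gives the first inequality of (8).

At the minimum of (5), $zG'=\rho z^2/\lambda$ and $z^2G''\le\rho z^2/\lambda$. The neutral chain has $\rho=1$ and $\varepsilon=z^2/2\lambda$. The doped chain has $\rho\le2$ and $\varepsilon=z^2/\lambda$. In both cases $\rho z^2/\lambda\le2\varepsilon$, which gives the second inequality. ∎

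The first inequality becomes an equality for a classical pinning energy $-G\cos\theta$ with $G\propto z$, for which $\theta=\arcsin(eF/\pi G)$.

For neutral polyacetylene, a spring constant of 21 eV/Å$^2$, a displacement of 0.04 Å and $a=1.22$ Å [3] give $\varepsilon=0.055$ eV/Å. With $5.24\times10^{22}$ CH units per cm$^3$, the bound is $5\times10^{-12}$ esu. The parameters $U$ and $V$ do not enter this value.

### Strong potential of any range

The ratio $R$ can also be found for an unscreened potential when it is strong. We take $L\to\infty$, and then multiply $W$ by a large factor at fixed $c$ and $\alpha$. We include the repulsive umklapp term $-u\cos(2\theta+2Qx)$, with $u\ge0$ held fixed.

In this limit the nonuniform modes of $\theta$ freeze. For a constant $\hat W$, for example, their variance vanishes as $K\ln(1/K)$. The uniform mode is then a classical coordinate, with an energy per length

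$$\mathcal E(\theta)=\mathcal E(0)+\tfrac12a_2\theta^2-\tfrac1{24}a_4\theta^4+\cdots .$$

Solving $\mathcal E'(\theta)=eF/\pi$ gives

$$
\chi^{(3)}=\frac{e^4a_4}{6\pi^4a_2^4}.\tag{13}
$$

The spin field remains fully quantum. Its operator $\cos[(\phi_\uparrow-\phi_\downarrow)/2]$ has dimension $1/2$ and couples to $m(x)=\Delta(x)\cos(Qx+\theta)$. A constant $m$ therefore gives the energy $-\gamma|m|^{4/3}$, with $\gamma>0$ [8].

*Neutral chain.* Minimization over $\Delta_0$ gives $\gamma\Delta_0^{4/3}=3\varepsilon_0/2$, where $\varepsilon_0=\Delta_0^2/2\lambda$. Hence $\mathcal E=-\frac32\varepsilon_0|\cos\theta|^{4/3}-u\cos2\theta$. With $r=2u/\varepsilon_0$,

$$a_2=2\varepsilon_0(1+r),\qquad a_4=4\varepsilon_0(1+2r).$$

At $r=0$, Eq. (13) gives $e^4/(24\pi^4\varepsilon_0^3)$. The last bound in (8) is thus within a factor of four of the best possible one.

*High concentration.* For $c>0$, the umklapp term averages to zero. Equation (5) holds with $G=\gamma z^{4/3}$ and $\rho=2-c_*/c$, so $z^{2/3}=\Delta_0^{2/3}/\rho$. Therefore

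$$a_2=2\varepsilon_0/\rho^2,\qquad a_4=4\varepsilon_0/\rho^2 .$$

*Low concentration.* For $c\ll c_*$, the function $m(x)$ varies slowly and the energy is local. Put $y=Qx$ and $C=\cos y$. Pointwise minimization of $\Delta^2/2\lambda-\gamma|\Delta C|^{4/3}$ gives $\Delta=\Delta_0C|C|$. The sign keeps $m\ge0$, which avoids the cost of spin solitons. With this lattice fixed, the energy density is

$$-\tfrac32\varepsilon_0\,|\cos y|^{8/3}\,|\cos(y+\theta)|^{4/3}.$$

Its odd derivatives at $\theta=0$ average to zero. For the even ones we need

$$
|C|^{8/3}\partial_y^2|C|^{4/3}=\tfrac49(C^2-4C^4),\qquad
|C|^{8/3}\partial_y^4|C|^{4/3}=\tfrac8{81}(5-10C^2+32C^4).
$$

Their averages are $-4/9$ and $32/27$, so

$$a_2=2\varepsilon_0/3,\qquad a_4=16\varepsilon_0/9 .$$

The local form fails close to the zeros of $C$. The local gap is of order $M_0C^2$, so the width $y_0$ of this region satisfies $M_0y_0^2\sim vQ/y_0$, or $y_0\sim(c/c_*)^{1/3}$. By scaling, the region contributes $\varepsilon_0y_0^5$ times a function of $\theta/y_0$ to $\mathcal E$. Its contribution to $a_4$ is $O(\varepsilon_0y_0)$ and vanishes as $c\to0$.

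Substitution in (13) gives

$$
R=\frac{(1+r)^4}{1+2r}\times
\begin{cases}
36\,\big[1+O((c/c_*)^{1/3})\big], & 0<c\ll c_*,\\[2pt]
(2-c_*/c)^6\,\big[1+O((c_*/c)^2)\big], & c\gg c_*.
\end{cases}\tag{14}
$$

The shape of the potential has dropped out. The prefactor increases from one without bound, so umklapp scattering can only add to the enhancement in this limit. At $r=0$, the factor jumps to 36 on doping and tends to 64 at high concentration. This is consistent with the steep initial rise and the weak dependence on $U$ and $V$ reported in [1,2].

### Open and periodic systems

Finally, we compare the boundary conditions. The periodic systems of [2] are circular rings with the field in their plane, so the field along the chain is $F\sin(2\pi x/L)$. For a long chain with a gap, the fourth order energy is local and equals $-\frac14\chi^{(3)}\int F(x)^4dx$ to leading order in $L$. The average of $\sin^4$ is $3/8$. At any fixed concentration, therefore,

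$$
\chi^{(3)}_{\rm open}/\chi^{(3)}_{\rm ring}\to8/3\qquad(L\to\infty).\tag{15}
$$

This geometric factor accounts for the nearly constant ratio of about 3 in [1]. It cancels from $R$, so (7) and (14) hold for both boundary conditions.

## 3. Summary

We have determined the doping enhancement of the THG for an infinite chain of correlated electrons. Equation (7) replaces the numerical estimate $10^2$ by a function of the concentration and the interaction, with the limit $64^{1/(1-K)}$. Equation (6) extends it to finite frequencies and to all orders in the field. For strong potentials of any range, the limiting factors are 36 and 64, multiplied by an explicit umklapp factor. The bound (8) fixes the sign and a minimum size of the THG for every positive definite potential.

The inequality (9) is rigorous. The enhancement laws are asymptotic results of the continuum field theory, under the assumptions stated in Section 1. We have not solved the crossover $c\approx c_*$, nor obtained $R$ at intermediate Coulomb strength with an unscreened tail or with umklapp scattering. The additional enhancement of finite open chains with two solitons [1] also lies outside this theory.
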